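\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathscr{D}_R}
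\newcommand{\sL}{\mathscr{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Generic conservative reversible diffeomorphisms]{Ergodicity and Lyapunov exponents of generic conservative reversible diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension at least two and $R\neq\Id$ any volume-preserving $C^1$ involution of $M$. We prove that a $C^1$-generic volume-preserving $R$-reversible diffeomorphism, other than $R$ itself, is ergodic, and that either all its Lyapunov exponents vanish or its Oseledets splitting extends to a dominated splitting over the whole manifold. The same holds for reversible symplectic diffeomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
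\tableofcontents

{\small\noindent\emph{MSC2020:} primary 37D25, 37C80; secondary 37A25, 37C20.\\
\emph{Keywords:} reversibility; ergodicity; Lyapunov exponent; dominated splitting.}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d\geq2$ with a smooth normalized volume $\mu$, and let $R$ be a $C^1$ involution of $M$ preserving $\mu$. A diffeomorphism $f$ is \emph{$R$-reversible} when $R\circ f=f^{-1}\circ R$. We write $\Diff^1_{\mu,R}(M)$ for the space of $R$-reversible $C^1$ diffeomorphisms preserving $\mu$, with the $C^1$ topology. If $\mu$ is the volume of a symplectic form $\omega$ and $R^*\omega=\pm\omega$, the symplectic ones form the subspace $\Diff^1_{\omega,R}(M)$. Both spaces are closed in $\Diff^1(M)$, hence Baire. Throughout, $\sD$ stands for either of them, and \emph{conservative} means volume-preserving or symplectic accordingly.

In the absence of symmetry the generic picture is known. By the theorem of Ma\~n\'e and Bochi \cite{M,Bo1}, a generic area-preserving surface diffeomorphism is Anosov or has zero Lyapunov exponents almost everywhere. In any dimension, the Oseledets splitting of a generic conservative map is trivial or dominated along almost every orbit \cite{BV1,Bo2}. Avila, Crovisier and Wilkinson \cite{ACW1,ACW2} showed that, generically, non-zero exponents force ergodicity and a global dominated splitting. Recently Tang and Li \cite{TL} proved that ergodicity is generic among all volume-preserving $C^1$ diffeomorphisms.

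These theorems give no information on $\sD$, which is nowhere dense among conservative maps. For reversible maps, Bessa, Carvalho and Rodrigues \cite{BCR} obtained the Ma\~n\'e--Bochi dichotomy when $d=2$ and the fixed set $\Fix(R)$ is one-dimensional. We remove both restrictions and add ergodicity to the conclusion.

\begin{maintheorem}\label{A}
Let $d\geq2$ and $R\neq\Id$. There is a residual set $\mathscr R\subset\sD$ such that every $f\in\mathscr R\setminus\{R\}$ is ergodic with respect to $\mu$ and satisfies exactly one of the following:
\begin{enumerate}
\item[(a)] all its Lyapunov exponents vanish almost everywhere;
\item[(b)] its Oseledets splitting agrees almost everywhere with a dominated splitting $TM=E^1\oplus\dots\oplus E^k$, $k\geq2$, defined on all of $M$, and $DR(E^i)=E^{k+1-i}$.
\end{enumerate}
\end{maintheorem}

Both exclusions are necessary. If $R=\Id$, every reversible map is an involution. If $R\in\sD$, it is an isolated point of $\sD$ (see \S\ref{rev}). These maps have zero exponents and are not ergodic.

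\begin{maincorollary}\label{C1}
If $d=2$ and $R$ is any area-preserving involution, a generic $f\in\sD$ is Anosov or has zero Lyapunov exponents almost everywhere. It is ergodic unless $R=\Id$ or $f=R$.
\end{maincorollary}

\begin{maincorollary}\label{C2}
A generic $f\in\Diff^1_{\omega,R}(M)$ either has zero Lyapunov exponents almost everywhere, or is ergodic and partially hyperbolic (possibly Anosov) with all center exponents equal to zero.
\end{maincorollary}

\begin{maincorollary}\label{C3}
If $\Fix(R)$ has a component of dimension $e$, a generic $f\in\sD$ has at least $|d-2e|$ zero exponents almost everywhere. In particular, all exponents vanish if $R$ has an isolated fixed point.
\end{maincorollary}

In contrast with \cite{ACW1}, alternative (b) cannot be strengthened to nonuniform hyperbolicity. On $\mathbb T^3$, the map $(x,y,z)\mapsto(2x+y,3x+2y,z)$ is reversible for $R(x,y,z)=(x,-y,z)$. All nearby maps have a dominated splitting, and the ergodic reversible ones have a symmetric spectrum, hence a zero exponent.

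\section{Framework}

Most of the work is in the proof of ergodicity. Once that is known, the local perturbations of \cite{BV1,Bo2} can be placed in a tower disjoint from its mirror image, an idea used on surfaces in \cite{BCR}. This gives the dichotomy (Section~\ref{lyap}). We never approximate by smoother maps, and we need no information on hyperbolic sets of positive volume.

For ergodicity we write $f=RS$, where $S$ is an involution, and conjugate $S$ by a random diffeomorphism. Several ideas come from Tang and Li \cite{TL}: independent, locally affine perturbations at many scales; the control of close returns; an $L^2$ estimate obtained by following pairs of orbits; and the comparison of the smallest scale with a Markov chain. We prove all the versions we need. For an earlier inductive treatment of close returns, see \cite{KH}.

Reversibility creates an obstruction of its own. An orbit passing near $\Fix(R)$ or $\Fix(S)$ retraces its past, and so meets the same perturbations twice. If these sets contain hypersurfaces, the points to which this happens at scale $r$ have measure at least of order $r$. That is enough to contain the entire boundary of an invariant set, so they cannot be discarded. We deal with this in three steps.
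\begin{enumerate}
\item Points with \emph{two} close returns have measure much smaller than $r$ (Section~\ref{returns}).
\item Call a ball of radius about $r$ a \emph{bridge} if some set is almost invariant except for a substantial leak through that ball. There are far fewer than $r^{1-d}$ bridges (\S\ref{few}). The count is in the spirit of the Burton--Keane argument in percolation \cite{BK}.
\item If ergodicity fails robustly, two successive perturbations turn most balls on the boundary of an invariant set into bridges, even when orbits are reflected back on one side (\S\ref{many}). This contradicts (2).
\end{enumerate}

\section{Preliminaries}

Fix a Riemannian metric with volume $\mu$, compatible with $\omega$ in the symplectic case (rescale $\omega$ if needed). We write $\mu^2=\mu\times\mu$, and $C,c$ for positive constants whose values may change.

\subsection{Reversibility}\label{rev}
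A map $f$ is $R$-reversible exactly when $S=Rf$ is an involution. In that case
\[
f_h=RhSh^{-1}
\]
belongs to $\sD$ for every conservative $h$.

An involution $C^1$-close to $\Id$ equals $\Id$. Indeed, writing $S=\Id+e$ in a chart, we get $2|e(x)|=|e(Sx)-e(x)|\leq\|De\|\,|e(x)|$. So $R$ is isolated in $\sD$ whenever it belongs to it.

\begin{lemma}\label{slab}
If $\iota\neq\Id$ is a $C^1$ involution of $M$, then for all $o\in M$ and $s,t>0$,
\[
\mu\{x\in B(o,s):\dist(x,\iota x)\leq t\}\leq Cts^{d-1}.
\]
In particular $\mu(\Fix(\iota))=0$.
\end{lemma}

\begin{proof}
In a chart centered at a fixed point, $x\mapsto\frac12(x+D\iota_0\,\iota(x))$ conjugates $\iota$ to $D\iota_0$. Hence the set of fixed points where $D\iota=I$ is open and closed, so it is empty. In each linearizing chart, the set in question lies in a slab of width $Ct$. Finitely many such charts cover $\Fix(\iota)$, and outside them $\dist(x,\iota x)$ is bounded below.
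\end{proof}

\subsection{Dominated splitting and Lyapunov exponents}\label{dom}
A continuous invariant splitting $TM=E\oplus F$ is \emph{dominated}, of \emph{index} $\dim E$, if for some $k$ we have $|Df^k_xw|\leq\frac12|Df^k_xu|$ for all $x$ and all unit vectors $u\in E_x$, $w\in F_x$. A splitting into several bundles is dominated if each initial sum dominates the sum of the others. See \cite{BDV} for the basic properties.

For ergodic $f$, let $\lambda_1\geq\dots\geq\lambda_d$ be the Lyapunov exponents. The identity $Df^k\circ DR=DR\circ Df^{-k}$ has two consequences. First, $DR$ sends the Oseledets space of exponent $\lambda$ at $x$ to that of exponent $-\lambda$ at $Rx$, so $\lambda_i=-\lambda_{d+1-i}$. Second, if $E\oplus F$ is dominated of index $p$, then $DR(F)\oplus DR(E)$ is dominated of index $d-p$.

\subsection{Semicontinuous functions}\label{usc}
Let $\Pi_f$ be the orthogonal projection of $L^2(\mu)$ onto the $f$-invariant functions. For a continuous function $\phi$ and $1\leq p<d$, the quantities
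\[
\|\Pi_f\phi\|_2=\inf_N\Big\|\frac1N\sum_{k=0}^{N-1}\phi\circ f^k\Big\|_2,
\qquad
\sL_p(f)=\inf_k\frac1k\int\log\|\wedge^pDf^k\|\,d\mu
\]
are upper semicontinuous in $f$. If $f$ is ergodic, $\sL_p(f)=\lambda_1+\dots+\lambda_p$.

\subsection{Boundaries at a given scale}
A set $A$ is \emph{$c$-mixed} in $\Omega$ if $A$ and its complement each fill a proportion at least $c$ of $\Omega$.

\begin{lemma}\label{iso}
For each $c_1>0$ there is $c_2>0$ with the following property. Let $\Omega$ be $M$ or a small ball, of diameter $\ell$. If $A$ is $c_1$-mixed in $\Omega$ and $0<t\leq c_2\ell$, then
\[
\mu\{x\in\Omega: A\text{ is $c_2$-mixed in }B(x,t)\}\geq c_2t\ell^{d-1}.
\]
\end{lemma}

\begin{proof}
The density $u(x)$ of $A$ in $B(x,t)$ is $C/t$-Lipschitz. Its mean over $\Omega$ is within $Ct/\ell$ of the density of $A$ in $\Omega$. Let $W=\{x\in\Omega:c_1/4<u<1-c_1/4\}$. We may assume $\mu(W)\leq c_1\mu(\Omega)/4$. Then $\{u\leq c_1/4\}$ and $\{u\geq1-c_1/4\}$ each fill a proportion at least $c_1/4$ of $\Omega$. The coarea formula and the relative isoperimetric inequality give $C\mu(W)/t\geq\int_W|\nabla u|\geq c\ell^{d-1}$.
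\end{proof}

\section{Local perturbations}\label{local}

Fix $f\in\sD$ such that $R\neq\Id$ and $S=Rf\neq\Id$. Let $m$ be a large integer and put
\begin{gather*}
\delta=m^{-4},\qquad n=2m^{10},\qquad T=4n,\qquad v=2^{-m},\\
\Lambda=2^{\lfloor\log^3m\rfloor},\qquad K=\Lambda^{4d+9},\qquad r=2^{-\lfloor\log^5m\rfloor}.
\end{gather*}
Constants do not depend on $m$. The letter $L$ denotes any quantity bounded by $\exp(C\log^2m)$. Thus $L$ absorbs powers of $m$ and is smaller than every fixed positive power of $\Lambda$.

\subsection{A random diffeomorphism}
Choose a small power of two $s_0$ and charts $\varphi_o:B(0,s_0)\to M$, $o\in M$, with $\varphi_o(0)=o$. We take them volume-preserving (respectively Darboux), $2$-bi-Lipschitz and uniformly bounded in $C^2$. In the symplectic case the coordinates $u_1,u_2$ are conjugate. Define the shears $J_1u=u+\delta u_2e_1$ and $J_2u=u+\delta u_1e_2$.

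For $J\in\{I,J_1,J_2\}$ and $|\xi|<m^{-2}$ there is a conservative diffeomorphism $\psi_{J,\xi}$ of $\RR^d$, supported in the unit ball, with
\[
\psi_{J,\xi}(u)=Ju+\xi\quad\text{for }|u|\leq\tfrac12,\qquad\|\psi_{J,\xi}-\Id\|_{C^1}\leq Cm^{-2}.
\]
Indeed, each of the fields $e_j$, $u_2e_1$, $u_1e_2$ is Hamiltonian in a coordinate plane. Cut off the Hamiltonians and compose the resulting flows.

The \emph{scales} are the powers of two in $[v,s_0]$. For each scale $s$ take a maximal $s/100$-separated subset of $M$. Each of its points $o$ defines a \emph{site} $\alpha=(s,o)$, with coordinates $u\mapsto\varphi_o(su/8)$, \emph{ball} $B_\alpha=B(o,s/2)$ and \emph{core} $C_\alpha=B(o,s/40)\subset\{|u|<2/5\}$. The balls of one scale have bounded overlap. If $\alpha$ is a site of scale $s$ nearest to $y$, then
\[
y\in C_\alpha\subset B_\alpha\subset B(y,s).
\]

Give the sites independent parameters $(J_\alpha,\xi_\alpha)$. Here $J_\alpha$ is uniform in $\{I,J_1,J_2\}$ and, independently, $\xi_\alpha$ has density proportional to $e^{-|\xi|/\delta}$ on $\{|\xi|<m^{-2}\}$. Let $\psi_\alpha$ be $\psi_{J_\alpha,\xi_\alpha}$ in the coordinates of $\alpha$; it is supported in $B(o,s/4)$. Let $h$ be the composition of all the $\psi_\alpha$ in a fixed order, smaller scales acting first. We identify $h$ with its list of parameters, denote its law by $\PP$, and put $\bP=\PP\times\mu$.

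A given point is moved by a bounded number of factors of each scale. Hence all partial compositions are $O(1/m)$-close to $\Id$ in $C^1$, and those involving only scales at most $s$ move points by $O(m^{-2}s)$. In particular $f_h\to f$ as $m\to\infty$, uniformly in the parameters. Writing $h=H^+_\alpha\psi_\alpha H^-_\alpha$, we also see that \emph{changing the parameter of $\alpha$ changes $h$ only on $B_\alpha$}.

\subsection{Paths}
The \emph{$h$-path} of $y$ is the sequence $(y_i)_{i\in\mathbb Z}$ with $y_0=y$ and
\[
y_{i+1}=h^{-1}Rh\,y_i\quad(i\text{ even}),\qquad y_{i+1}=Sy_i\quad(i\text{ odd}).
\]
Its \emph{left} and \emph{right halves} correspond to $i<0$ and $i>0$. Each map $y\mapsto y_i$ preserves $\mu$. The path of $y_i$ is a shift of the path of $y$, reversed if $i$ is odd. We set
\[
g(y)=y_2,\qquad\gamma(y)=y_n,\qquad\text{so that}\quad g=h^{-1}f_h^{-1}h,\quad\gamma=g^{n/2}.
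\]

Let $\Delta^+(y)=\dist(hy,Rhy)$ and $\Delta^-(y)=\dist(y,Sy)$. The \emph{length} of step $i$ is $\ell_i=\Delta^\pm(y_i)=\Delta^\pm(y_{i+1})$, with sign $+$ for even $i$ and $-$ for odd $i$. The functions $\Delta^\pm$ are uniformly Lipschitz, and Lemma~\ref{slab} gives
\begin{equation}\label{short}
\mu\{y\in B(o,s):\Delta^\pm(y)\leq t\}\leq Cts^{d-1}.
\end{equation}

The following rule is immediate from the definitions.

\smallskip
\noindent\textbf{Gluing rule.} \emph{Suppose $h'=h$ outside a set $B$. A segment of path that avoids $B$ is the same for $h$ and $h'$. If $y\in B$ and $x=h^{-1}h'y$, the $h'$-path of $y$ consists of the left half of the $h$-path of $y$ and the right half of the $h$-path of $x$, each followed until it enters $B$. The entry times agree, as do the lengths of the steps up to entry.}

\subsection{1st perturbation lemma}
This lemma allows us to integrate separately over the two halves of a path.

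\begin{lemma}\label{cut}
Let $v\leq s\leq s_0$. Let $E$ be a measurable set of pairs $(h,y)$, and $F$ a measurable set of triples $(h,y,x)$. Suppose that $(h,y,h^{-1}h'y)\in F$ whenever $(h',y)\in E$ and $h=h'$ outside $B(y,s)$. Then
\[
\bP(E)\leq C(\delta s)^{-d}\,\EE\,\mu^2\{(y,x):(h,y,x)\in F,\ \dist(x,y)<s\}.
\]
\end{lemma}

\begin{proof}
Fix $y$, and take the nearest site $\alpha$ of the largest scale not exceeding $s$. Obtain $h'$ from $h$ by resampling the parameter of $\alpha$ independently. Then $h'$ has law $\PP$ and agrees with $h$ outside $B(y,s)$. Given $h$, the point $h^{-1}h'y=h^{-1}H_\alpha^+(J'H_\alpha^-y+\xi')$ lies in $B(y,s)$ and has density at most $C(\delta s)^{-d}$.
\end{proof}

We refer to an application of this lemma at a point of a path as \emph{cutting} at that point, with radius $s$.

\subsection{2nd perturbation lemma}
Call $h$ \emph{tame} if $|\xi_\alpha|<m^{-2}/2$ for all $\alpha$. This fails with probability at most $C2^{dm}e^{-m^2/4}\leq v$. To \emph{shift} a tame $h$ at $\alpha$ is to replace $\xi_\alpha$ by $\xi_\alpha+\zeta$, where $\zeta$ is uniform in $B(0,\delta)$ and independent of $h$. Shifts at distinct sites can be performed in succession.

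\begin{lemma}\label{shift}
Let $h'=h\theta$ be the shift of $h$ at a site $\alpha$ of scale $s$.
\begin{enumerate}
\item[(a)] The image under the shift of $\PP$, restricted to tame parameters, is at most $e\,\PP$. For shifts at two distinct sites it is at most $e^2\,\PP$.
\item[(b)] The map $\theta$ is $2$-bi-Lipschitz and supported in $B_\alpha$. Given $h$ and $y\in C_\alpha$, each of $\theta y$ and $\theta^{-1}y$ is uniformly distributed on a set of measure comparable to $(\delta s)^d$, lying between $B(y,\delta s/100)$ and $B(y,C\delta s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A translation by $\zeta$ changes $e^{-|\xi|/\delta}$ by a factor at most $e$, which gives (a). In the coordinate $u=H_\alpha^-y$, the map $\theta^{\pm1}$ is $u\mapsto u\pm J_\alpha^{-1}\zeta$ on the core, which gives (b).
\end{proof}

\subsection{Refreshing one scale}\label{refresh}
Fix a scale $s$ and the parameters of all other scales. Denote by $\EE_s$ the expectation over scale $s$, and write $h=H^+h_sH^-$ accordingly. To compute $hy$ it suffices to read the parameters of scale $s$ centered within distance $s$ of $H^-y$. To compute $h^{-1}z$ it suffices to read those within distance $s$ of $(H^+)^{-1}z$.

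Computing a path $y_0,y_1,\dots$ involves one application of $h^{\pm1}$ for each index $i$, and it reads sites within distance $2s$ of $y_i$. In the \emph{refreshed} process, each application uses a new independent copy of $h_s$. By induction on the number of steps, the true and refreshed processes have the same law when both are stopped just before a site is read for the second time. The same is true for a pair of paths, one copy of $h_s$ being applied to both points at each step.

\subsection{Separation of pairs}
Let $Q\Psi(y,y')=\EE_s\Psi(hy,hy')$, an operator on $L^2(\mu^2)$. The next lemma plays the role of \cite[Lemma 2.2]{TL}.

\begin{lemma}\label{gap}
If $W=\{(y,y'):\dist(y,y')\leq10^{-4}s\}$, then $\|\one_WQ\|\leq1-c\delta^2$.
\end{lemma}

\begin{proof}
We first recall the classical ping-pong inequality
\begin{equation}\label{pingpong}
\sum_{l=1,2}\|F\circ J_l-F\|_2^2\geq c\delta^2\|F\|_2^2,\qquad F\in L^2(\RR^d).
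\end{equation}
Let $\|F\|_2=1$, $\nu=|F|^2du$, $A_l=J_l^{2/\delta}$ and $\epsilon=\max_l\|F\circ A_l-F\|_2$. Put $X=\{|u_1|>|u_2|\}$ and $Y=\{|u_1|<|u_2|\}$. The sets $A_1^{\pm1}Y$ are disjoint subsets of $X$, so $\nu(X)\geq2\nu(Y)-4\epsilon$. Likewise $\nu(Y)\geq2\nu(X)-4\epsilon$. Hence $\epsilon\geq1/8$, and \eqref{pingpong} follows by telescoping.

To bound $\one_WQ\Psi$ we may assume that $\Psi$ vanishes on pairs more than $2\cdot10^{-4}s$ apart. By bounded overlap,
\[
\|\Psi\|_2^2-\|Q\Psi\|_2^2=\int\Var_s\Psi(hy,hy')\,d\mu^2
\geq c\sum_\alpha\EE_s\int_{B_\alpha\times M}\Var_\alpha\Psi(hy,hy')\,d\mu^2 .
\]
The sum is over sites of scale $s$, and $\Var_\alpha$ is the variance in the parameter of $\alpha$ alone.

Fix $\alpha=(s,o)$ and the other parameters. In the coordinates of $\alpha$ write $H_\alpha^-y=u$, $H_\alpha^-y'=u+a$ and $\tilde\Psi(z,a)=\Psi(H_\alpha^+z,H_\alpha^+(z+a))$. This function vanishes for $|a|>1/40$. For $|u|<2/5$ and $|a|<1/10$ we have $\Psi(hy,hy')=\tilde\Psi(Ju+\xi,Ja)$. For each value of $J$, the density of $Ju+\xi$ is at least $c\delta^{-d}$ on $B(u,\delta/2)$. Therefore
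\[
\Var_\alpha\Psi(hy,hy')\geq c\delta^{-d}\int_{B(u,\delta/2)}\sum_{l=1,2}|\tilde\Psi(z,J_la)-\tilde\Psi(z,a)|^2\,dz .
\]
Integrate in $a$ using \eqref{pingpong}, and then in $u$. The term of $\alpha$ is at least $c\delta^2$ times the integral of $\Psi^2$ over $H_\alpha^+\{|z|<1/3\}\times M$. This set contains $h(B(o,s/100))\times M$, and the latter sets cover $M\times M$. So $\|\Psi\|_2^2-\|Q\Psi\|_2^2\geq c\delta^2\|\Psi\|_2^2$.
\end{proof}

\section{Close returns}\label{returns}

\subsection{One return}

\begin{lemma}\label{one}
Let $k\geq1$, $i\in\mathbb Z$, $\rho\geq v$, $t>0$ and $L_k=(km)^{C\log(2k)}$. Then
\begin{enumerate}
\item[(a)] $\bP\{\dist(y_i,y_{i+k})\leq\rho\text{ and }\ell_j>t\text{ for all }i\leq j<i+k\}\leq L_k\,\rho^2/t$;
\item[(b)] $\bP\{\dist(y_i,y_{i+k})\leq\rho\}\leq L_k\,\rho$.
\end{enumerate}
In particular, $L_k$ may be replaced by $L$ when $k\leq2T$.
\end{lemma}

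\begin{proof}
Item (b) follows from (a) with $t=\rho$ and \eqref{short}. Let $q_k\geq1$ be the best constant in (a) for lengths up to $k$. For $k=1$ the event requires $t<\ell_i\leq2\rho$, so $q_1\leq C$ by \eqref{short}.

Let $k\geq2$ and $k'=\lceil k/2\rceil$. We may assume $\rho\leq s_0$ and $t\leq\diam M$. Recenter the segment as $y_{-a},\dots,y_b$ with $1\leq a,b\leq k'$. Let $\sigma$ be the distance from $y_0$ to the other points of the segment. The case $\sigma\leq\rho$ contributes at most $kq_{k'}\rho^2/t$.

Otherwise let $s$ be the largest number $2^j\rho$, $j\geq0$, with $s<\sigma$ and $s\leq s_0$. Then $\sigma\leq Cs$, and $s$ takes at most $m$ values. Cut at $y_0$ with radius $s$. By the gluing rule, the resulting pairs $(y,x)$ satisfy two conditions:
\begin{itemize}
\item either the left half of $y$ or the right half of $x$ comes back within $Cs$ of its starting point, in at most $k'$ steps, all longer than $t$;
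\item $\dist(y_{-a},x_b)\leq\rho$.
\end{itemize}
The first condition confines one variable to a set of expected measure at most $Ckq_{k'}s^2/t$. With that variable fixed, the second confines the other to a set of measure at most $C\rho^d$. As $d\geq2$ and $s\geq\rho$, the contribution is at most
\[
C(\delta s)^{-d}\rho^d\,kq_{k'}s^2/t\leq C\delta^{-d}kq_{k'}\rho^2/t .
\]
Thus $q_k\leq Cm\delta^{-d}k\,q_{\lceil k/2\rceil}$, which proves (a).
\end{proof}

\subsection{Two returns}

\begin{lemma}\label{two}
For $i\in\mathbb Z$ and $1\leq k\leq2T$, we have $\bP\{\ell_i\leq K^3r,\ \ell_{i+k}\leq K^3r\}\leq Lr/K$.
\end{lemma}

\begin{proof}
Put $G=K^4$. Let $\beta_k(\rho)$ be the maximum of $\rho^{-1}\bP\{\ell_i\leq\rho,\ \ell_{i+j}\leq\rho\}$ over $i\in\mathbb Z$ and $1\leq j\leq k$, and let $\beta_0=0$. We claim that, for $r\leq\rho\leq s_0/G^3$,
\begin{equation}\label{rec}
\beta_k(\rho)\leq L/G+m^C\sup\{\beta_{\lfloor k/2\rfloor}(s):\rho\leq s\leq CG^3\rho\}.
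\end{equation}
Starting at $\rho=K^3r$ and iterating $O(\log m)$ times, we only meet radii up to $r\exp(O(\log^4m))$, which are admissible. We get $\beta_{2T}(K^3r)\leq L/G$, as required.

To prove \eqref{rec}, label the segment so that $\ell_0,\ell_k\leq\rho$; parity plays no role. Let $t=\min_{0<j<k}\ell_j$, with $t=\infty$ if $k=1$. Let $\Delta\in\{\Delta^+,\Delta^-\}$ be the function for which $\ell_k=\Delta(y_k)$, and let $C_1-1$ be a Lipschitz constant for $\Delta^\pm$.

\smallskip\noindent\textbf{1st case:} $t>G^3\rho$. If one of $y_1,\dots,y_{k-1}$ is within $G\rho$ of $y_k$, Lemma~\ref{one}(a) bounds the probability by $L(G\rho)^2/(G^3\rho)=L\rho/G$. Otherwise cut at $y_k$ with radius $G\rho$. One variable carries the condition $\ell_0\leq\rho$, of measure at most $C\rho$. The other is within $G\rho$ of it and satisfies $\Delta\leq\rho$. By \eqref{short}, the probability is at most
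\[
C(\delta G\rho)^{-d}\cdot\rho\cdot\rho(G\rho)^{d-1}\leq L\rho/G .
\]

\noindent\textbf{2nd case:} $t\leq C_1\rho$. There are then two steps of length at most $C_1\rho$ whose indices differ by at most $k/2$. The probability is at most $kC_1\rho\,\beta_{\lfloor k/2\rfloor}(C_1\rho)$.

\smallskip\noindent\textbf{3rd case:} $s<t\leq2s$, where $s=2^lC_1\rho\leq G^3\rho$ and $l\geq0$. Fix $j$ with $\ell_j=t$. Reversing the segment if needed, assume $k-j\leq k/2$. On $B(y_k,s/C_1)$ we have $\Delta\leq s<t$. So this ball contains none of $y_2,\dots,y_{k-1}$, because both steps adjacent to each of these points have length at least $t$.

Cut at $y_k$ with radius $s/C_1$. One variable carries the condition $\ell_j\leq2s$. The other is within $s/C_1$ of it and satisfies $\Delta\leq\rho$, so the first variable also satisfies $\Delta\leq s$. The probability is therefore at most
\[
C(\delta s)^{-d}\cdot s\,\beta_{\lfloor k/2\rfloor}(2s)\cdot\rho s^{d-1}.
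\]
Summing over $j$ and $l$ gives \eqref{rec}.
\end{proof}

Let $\cB=\cB(h)$ be the set of $y$ for which there are $-T\leq i_1<i_2\leq i_3<i_4\leq T$ with
\[
\dist(y_{i_1},y_{i_2})\leq Kr\quad\text{and}\quad\dist(y_{i_3},y_{i_4})\leq Kr .
\]

\begin{corollary}\label{bad}
$\EE\,\mu(\cB)\leq Lr/K$.
\end{corollary}

\begin{proof}
If both segments contain a step of length at most $K^3r$, use Lemma~\ref{two}. Otherwise use Lemma~\ref{one}(a) with $\rho=Kr$ and $t=K^3r$.
\end{proof}

\subsection{Spreading of paths without returns}
Let $\operatorname{sep}(y)=\min_{0\leq i<j\leq n}\dist(y_i,y_j)$ and $Z=\{\operatorname{sep}>Kr\}$. Put $v'=\delta v/200$. Fix a finite Borel partition $\cQ$ of $M$ into cells of diameter at most $v'$ and measure at least $c(v')^d$. A \emph{$\cQ$-set} is a union of cells. Define
\[
\cN=(v')^{-2d}\sum_{D,D'\in\cQ}\mu(Z\cap D\cap\gamma^{-1}D')^2 .
\]

\begin{lemma}\label{spread}
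$\EE\,\cN\leq Lr^{1-d}/K$.
\end{lemma}

\begin{proof}
Split $Z$ into the sets $Z_s=\{8s<\operatorname{sep}\leq16s\}$, for scales $Kr/8\leq s<s_0$, and $Z_{s_0}=\{\operatorname{sep}>8s_0\}$. Lemma~\ref{one}(b) gives $\EE\mu(Z_s)\leq Ls$. There are at most $m$ such sets, so by Cauchy--Schwarz it suffices to show that
\[
\EE\,\mu^2\{(y,y')\in Z_s^2:\dist(y_0,y'_0)\leq v',\ \dist(y_n,y'_n)\leq v'\}\leq L(v')^{2d}s^{1-d}.
\]
Let $c_0\leq10^{-4}$ be a small constant.

Consider first the pairs with $\dist(y_i,y_i')\leq c_0s$ for all $0\leq i\leq n$. They read no site of scale $s$ twice, because $\operatorname{sep}(y)>8s$. By \S\ref{refresh}, their expected measure given the other scales is at most $\langle(\one_WQU_RQ^*U_S)^{n/2}1,1\rangle$. Here $U_R$ and $U_S$ are composition with $R\times R$ and $S\times S$. By Lemma~\ref{gap}, this is at most $e^{-cm^2}\leq(v')^{2d}$.

For the remaining pairs, the first $i$ with $\dist(y_i,y_i')>c_0s$ satisfies $0<i<n$, and $\dist(y_i,y'_i)\leq s$ if $c_0$ is small. So $B(y_i',c_0s)$ contains none of $y_0,\dots,y_n$ and no other point among $y'_0,\dots,y'_n$. Fix $y$ and $i$, and cut at $y_i'$ with radius $c_0s$. The segment $y_0,\dots,y_n$ is unaffected, so the condition $y\in Z_s$ is retained. Each of the two new variables has a prescribed iterate within $v'$ of $y_0$ or of $y_n$. After integrating in $y$ and summing over $i$, the contribution is at most $Cn(\delta s)^{-d}(v')^{2d}\,\EE\mu(Z_s)$.
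\end{proof}

\section{Proof of Theorem A}

The theorem rests on two propositions, proved in the next two sections. In both, $R\neq\Id$.

\begin{proposition}\label{P1}
Let $f\in\sD\setminus\{R\}$ and let $\phi$ be continuous with $\int\phi\,d\mu=0$. Then the infimum of $\|\Pi_{f'}\phi\|_2$, over $f'$ in any neighborhood of $f$ in $\sD$, is zero.
\end{proposition}

\begin{proposition}\label{P2}
Let $f\in\sD$ be ergodic and $1\leq p\leq d/2$. Suppose that $\lambda_p>\lambda_{p+1}$ and that $f$ has no dominated splitting of index $p$ on $M$. Then
\[
\liminf_{\sD\ni f'\to f}\sL_p(f')\leq\sL_p(f)-\tfrac14(\lambda_p-\lambda_{p+1}).
\]
\end{proposition}

Take continuous functions $\phi_j$ dense in the mean-zero subspace of $L^2(\mu)$. By \S\ref{usc} and Proposition~\ref{P1}, each set $\{f:\|\Pi_f\phi_j\|_2<1/k\}$ is open and dense in the open set $\sD\setminus\{R\}$. Their intersection consists of ergodic maps. Moreover, the common continuity points of $\sL_1,\dots,\sL_{d-1}$ form a residual set.

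Let $f$ be an ergodic common continuity point. By Proposition~\ref{P2} and the symmetry in \S\ref{dom}, it has a dominated splitting of index $p$ on $M$ whenever $\lambda_p>\lambda_{p+1}$. Almost everywhere, the two bundles are the sums of the Oseledets spaces of the first $p$ and of the last $d-p$ exponents. If there is no such $p$, all exponents vanish. Otherwise the common refinement of these splittings is dominated and extends the Oseledets splitting. The relation $DR(E^i)=E^{k+1-i}$ holds almost everywhere, hence everywhere by continuity. This proves Theorem~\ref{A}. \qed

\begin{proof}[Proof of the corollaries]
The cases $R=\Id$ and $f=R$ are trivial. For an area-preserving surface map a dominated splitting is hyperbolic \cite{Bo1}, which gives Corollary~\ref{C1}.

In case (b), let $E^+$ and $E^-$ be the sums of the bundles with positive and negative exponents. For a symplectic map, a dominated splitting $E\oplus F$ with $\dim E\leq\dim F$ refines to a partially hyperbolic one with $E^u=E$ and $\dim E^s=\dim E$ \cite[Theorem 11]{BV2}. Taking $E=E^+$ gives Corollary~\ref{C2}.

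Finally, at a point $x$ of an $e$-dimensional component of $\Fix(R)$, the involution $DR_x$ exchanges $E^+_x$ and $E^-_x$. Both its eigenspaces therefore have dimension at least $\dim E^+$. So $\dim E^\pm\leq\min(e,d-e)$, which gives Corollary~\ref{C3}.
\end{proof}

\section{Proof of Proposition~\ref{P1}}

Normalize $|\phi|\leq1$ and suppose, for a contradiction, that $\|\Pi_{f'}\phi\|_2^2\geq2a_0>0$ for all $f'\in\sD$ near $f$. We use the random map of Section~\ref{local} and let $m\to\infty$. Since $g=h^{-1}f_h^{-1}h$ and $h\to\Id$, we have $\|\Pi_g\phi\|_2^2\geq a_0$ for all values of the parameters. Constants may now depend on $a_0$.

\subsection{An almost invariant set}

\begin{lemma}\label{set}
With probability $1-o(1)$ there is a $\cQ$-set $A$ which is $a_0/8$-mixed in $M$ and satisfies $\mu(A\triangle g^{-1}A)\leq r^{3d}$.
\end{lemma}

\begin{proof}
Let $N=r^{-10d}$, $b_0=1/N$ and $b_k=2(N-k)/N^2$ for $0<k<N$. Then $\sum b_k=1$ and
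\[
\sum_kb_k\langle\phi\circ g^k,\phi\rangle=\Big\|\frac1N\sum_{k=0}^{N-1}\phi\circ g^k\Big\|_2^2\geq a_0 .
\]
Fix the parameters of all scales larger than $v$. Let $P$ be the Markov operator of $y_0\mapsto y_2$ when scale $v$ is refreshed, and put $w=\sum b_kP^k\phi$. This function does not depend on the parameters of scale $v$. It satisfies $|w|\leq1$, $\int w=0$ and $\|Pw-w\|_\infty\leq4/N$.

Let $\pi$ be the conditional probability that two of $y_0,\dots,y_{2N}$ are within $4v$ of each other. Since $\log N=O(\log^5m)$, Lemma~\ref{one}(b) gives $\EE\pi\leq CN^2L_{2N}v\leq1/N$. By \S\ref{refresh},
\[
\langle w,\phi\rangle\geq a_0-2\pi,\qquad
\EE_v\|w\circ g-w\|_2^2\leq2\langle w,w-Pw\rangle+C\pi .
\]
In particular $\EE\|w\circ g-w\|_1\leq CN^{-1/2}$.

Next, given $y$, shift $h$ at the site of scale $v$ nearest to $y$. Let $g'$ be the new map and $x=\theta y$. The function $w$ is unchanged. By the gluing rule, $g'y=gx$ unless $\dist(x,x_1)\leq v$. When $g'y=gx$,
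\[
|w(y)-w(x)|\leq|w(y)-w(g'y)|+|w(gx)-w(x)| .
\]
Integrating, and using Lemma~\ref{shift} and \eqref{short}, we get
\[
(v')^{-d}\,\EE\int_{\dist(x,y)\leq v'}|w(x)-w(y)|\,d\mu^2\leq C(N^{-1/2}+v).
\]
So the conditional expectation $\bar w$ of $w$ with respect to $\cQ$ satisfies $\EE\|w-\bar w\|_1\leq CN^{-1/2}$.

By Markov's inequality, with probability $1-o(1)$ we have $\langle\bar w,\phi\rangle\geq a_0/2$ and $\|\bar w\circ g-\bar w\|_1\leq N^{-1/3}$. The positive and negative parts of $\bar w$ then have integral at least $a_0/4$. Hence $A_t=\{\bar w>t\}$ is $a_0/8$-mixed for $0<t<a_0/8$. Since $\int\mu(A_t\triangle g^{-1}A_t)\,dt\leq N^{-1/3}=o(r^{3d})$, one of these sets is as required.
\end{proof}

\subsection{There are few bridges}\label{few}
Let $A$ be a $\cQ$-set. A value $a\in\{0,1\}$ is a \emph{right reading} of $y$ if, for some even $i$ with $0<i<i+n\leq T$,
\[
y_i\in Z\quad\text{and}\quad\one_A(y_i)=\one_A(y_{i+n})=a .
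\]
\emph{Left readings} are defined in the same way, with $-T\leq i<i+n<0$. The readings on one side depend only on $A$ and on the first $T$ points of that half of the path. Let $X(h,A)$ be the set of points having a left reading and a right reading that differ. Put $\kappa=\Lambda^{-d-2}$, so that $K=\Lambda\kappa^{-4}$.

\begin{definition}
A site $\alpha$ of scale $r$ is a \emph{bridge} for $h$ if there is a $\cQ$-set $A$ such that
\begin{enumerate}
\item[(B1)] $\mu\{y\in A\triangle g^{-1}A:\ y_0,y_1\notin B_\alpha\}\leq r^{3d}$;
\item[(B2)] $\mu(X(h,A))\geq\kappa r^d$.
\end{enumerate}
\end{definition}

Condition (B1) alone implies
\begin{equation}\label{flux}
\mu(A\triangle g^{-1}A)\leq Cr^d,\qquad\mu(X(h,A))\leq CTr^d .
\end{equation}

\begin{lemma}\label{upper}
The expected number of bridges is at most $L\Lambda^{-1}\kappa r^{1-d}$.
\end{lemma}

\begin{proof}
Fix $h$ with $k$ bridges, and choose a set $A_\alpha$ for each. Say that $\alpha$ \emph{changes along} $y$ if $\one_{A_\alpha}(y_i)$ is not constant over the even $i\in[-T,T]$. There are $O(r^{-d})$ sites of scale $r$. So by (B1), outside a set of measure $CTr^{2d}\leq\kappa r^d/2$, a bridge $\alpha$ can change along $y$ only if this segment of path visits $B_\alpha$. Along such $y$, at most $C_2T$ bridges change, for some constant $C_2$.

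Keep each bridge independently with probability $1/(2C_2T)$, and call $I$ the set of those kept. For $\alpha\in I$, let $X_\alpha$ be the set of $y\in X(h,A_\alpha)$ along which no other element of $I$ changes. These sets are disjoint. A non-exceptional point of $X(h,A_\alpha)$ belongs to $X_\alpha$ with probability at least $1/(4C_2T)$. Hence we may fix $I$ so that
\begin{equation}\label{select}
\sum_{\alpha\in I}\mu(X_\alpha)\geq c\kappa kr^d/T .
\end{equation}

Consider the partition generated by the sets $A_\alpha$, $\alpha\in I$. Its atoms are $\cQ$-sets, and we view them as vertices of the cube $\{0,1\}^I$. For an atom $Y$ put $Y^\circ=Z\cap Y\cap\gamma^{-1}Y$. Let $\epsilon=\kappa/T^4$. Call $Y$ \emph{large} if $\mu(Y^\circ)\geq\epsilon\mu(Y)$, and \emph{small} otherwise. By Cauchy--Schwarz,
\[
\mu(Y^\circ)^2\leq C\mu(Y)^2(v')^{-2d}\sum_{D,D'\subset Y}\mu(Z\cap D\cap\gamma^{-1}D')^2 .
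\]
So there are at most $C\epsilon^{-2}\cN$ large atoms.

Let $\sigma$ be the total measure of the small atoms. If $y\notin\cB$, then $y$ or $y_n$ lies in $Z$. If moreover $y_0,y_n,y_{2n}$ lie in one atom $Y$, then $y$ or $y_n$ lies in $Y^\circ$. By \eqref{flux}, $\sigma\leq2\epsilon\sigma+\mu(\cB)+CTkr^d$, whence
\[
\sigma\leq C(\mu(\cB)+Tkr^d).
\]

The path of a point of $X_\alpha$ meets $Y^\circ$ and $(Y')^\circ$ within time $T$, for two atoms $Y,Y'$ differing exactly in the coordinate $\alpha$. The points for which one of these atoms is small have total measure at most $CT\epsilon\sigma$.

For each $\alpha$ such that two large atoms differ exactly in the coordinate $\alpha$, join one such pair by an edge. This graph has no cycle, since no coordinate can change exactly once around a cycle. So there are at most $C\epsilon^{-2}\cN$ such $\alpha$. Together with \eqref{flux} and \eqref{select}, this gives
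\[
c\kappa kr^d/T\leq CT\epsilon\big(\mu(\cB)+Tkr^d\big)+CTr^d\epsilon^{-2}\cN .
\]
The term in $k$ on the right is absorbed by the left side. Therefore
\[
k\leq Cr^{-d}\mu(\cB)+CT^{10}\kappa^{-3}\cN .
\]
Corollary~\ref{bad} and Lemma~\ref{spread} now give $\EE k\leq L\kappa^{-3}K^{-1}r^{1-d}=L\Lambda^{-1}\kappa r^{1-d}$.
\end{proof}

\subsection{There are many bridges}\label{many}
Put $\rho=r/\Lambda$. When $h$ is tame and Lemma~\ref{set} applies, let $A$ be the first set with the stated properties, in a fixed enumeration of the $\cQ$-sets. For a site $\alpha=(r,o)$ define
\begin{align*}
U_\alpha^\pm&=\{y\in B_\alpha:\ y_{\pm i}\in B_\alpha\text{ for some }0<i\leq T\},\\
V_\alpha&=\{y\in B_\alpha:\ \dist(y,y_i)\leq4\rho\text{ for some }0<|i|\leq T\}.
\end{align*}
Let $h'=h\theta$ be the shift of $h$ at $\alpha$. For such $h$, we call $\alpha$ \emph{favorable} if
\begin{enumerate}
\item[(F1)] $A$ is $c_3$-mixed in $B(o,r/50)$, where $c_3$ is a small constant;
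\item[(F2)] $\mu(V_\alpha)\leq\Lambda^{-1/2}r^d$;
\item[(F3)] $\EE_\zeta\,\mu(\cB(h')\cap B_\alpha)\leq\Lambda^{-2}r^d$;
\item[(F4)] $\min\{\mu(U_\alpha^-),\mu(U_\alpha^+)\}\leq\Lambda^{-2}r^d$.
\end{enumerate}
Note that (F4) allows all paths to return to $B_\alpha$ on one of the two sides.

\begin{lemma}\label{fav}
The expected number of favorable sites is at least $cr^{1-d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{iso} with $\Omega=M$ and $t=r/100$, at least $cr^{1-d}$ sites satisfy (F1) whenever $A$ is defined. We show that each of the other conditions fails at $o(r^{1-d})$ sites on average.

For (F2), Lemma~\ref{one}(b) and Markov's inequality give the bound $L\rho\Lambda^{1/2}r^{-d}=L\Lambda^{-1/2}r^{1-d}$. For (F3), Lemma~\ref{shift}(a) and Corollary~\ref{bad} give $L\Lambda^2K^{-1}r^{1-d}$.

For (F4), let $s$ be the smallest scale with $\delta s/100\geq r$; thus $s\leq Kr$. Given $y$, let $\hat h=h\hat\theta$ be the shift at the site of scale $s$ nearest to $y$. Suppose that $(y,\hat\theta y)\in U_\alpha^-\times U_\alpha^+$ for some $\alpha$. The ball of the shifted site contains $B_\alpha$. By the gluing rule, both halves of the $\hat h$-path of $y$ enter that ball within time $T$, so $y\in\cB(\hat h)$. Lemma~\ref{shift} and bounded overlap yield
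\[
\EE\Big[\one_{\rm tame}\sum_\alpha\mu(U^-_\alpha)\mu(U_\alpha^+)\Big]\leq Cr^d\,\EE\mu(\cB)\leq Lr^{d+1}/K .
\]
So (F4) fails at no more than $L\Lambda^4K^{-1}r^{1-d}$ sites on average.
\end{proof}

For each site $\beta$ of scale $\rho$ with $B_\beta\subset B_\alpha$, let $h'_\beta$ be the shift of $h'$ at $\beta$. There are at most $C\Lambda^d$ such sites. Choose $\tilde h$ uniformly at random among $h'$ and the maps $h'_\beta$.

\begin{lemma}\label{make}
If $\alpha$ is favorable, then $\EE[\mu(X(\tilde h,A))\mid h]\geq2\kappa r^d$.
\end{lemma}

\begin{proof}
Fix $h$. We are in the \emph{left case} if $\mu(U^-_\alpha)\leq\Lambda^{-2}r^d$; then put $U=U_\alpha^-$ and $\tau=\Id$. Otherwise we are in the \emph{right case}; then put $U=U_\alpha^+$ and $\tau=\theta$.

Let $V$ be the union of $V_\alpha$ with the set of $y\in B_\alpha$ such that $y_i\in B_\alpha$ for some even $i$, $0<|i|\leq T$. In such a return, the earlier point lies in $U^+_\alpha$ and the later one in $U_\alpha^-$. So $\mu(V)\leq\mu(V_\alpha)+2T\mu(U)\leq2\Lambda^{-1/2}r^d$.

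\smallskip\noindent\emph{Choice of pairs.} Put $\rho'=\delta\rho/400$ and
\[
\Sigma=\{(x,x^*)\in C_\alpha^2:\ \dist(x,x^*)\leq\rho',\ \one_A(x)\neq\one_A(x^*)\}.
\]
By (F1) and Lemma~\ref{iso} with $t=\rho'/2$,
\[
\mu^2(\Sigma)\geq c(\rho')^{d+1}r^{d-1}\geq c\delta\Lambda^{-1}(\rho')^dr^d .
\]
Consider the pairs $(y,y^*)$ with $(\tau y,\tau y^*)\in\Sigma$. They satisfy $\dist(y,y^*)\leq2\rho'$ and $B(y,\rho)\subset B_\alpha$. Discard such a pair if one of its points $z$ has any of these properties:
\begin{enumerate}
\item[(i)] $z\in\cB(h')$ or $\tau z\in U$;
\item[(ii)] $\one_A$ is not constant on the $h$-path of $\tau z$ at even times in $[-T,T]$;
\item[(iii)] the $h'$-path of $z$ meets $A\triangle\gamma^{-1}A$ within time $T$, where $\gamma$ refers to $h$.
\end{enumerate}
The expected measure discarded is at most $C(\rho')^d(\Lambda^{-2}r^d+T^2r^{3d})=o(\mu^2(\Sigma))$.

Discard also the pairs with $\theta y^*\in V$ in the left case, and those with $y\in V$ in the right case. For a fixed element $(x,x^*)$ of $\Sigma$, these conditions read $\theta x^*\in V$ and $\theta^{-1}x\in V$. By Lemma~\ref{shift}(b), they have probability at most $C(\delta r)^{-d}\mu(V)=o(1)$. So the set $\Sigma'$ of remaining pairs satisfies
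\begin{equation}\label{pairs}
\EE_\zeta\,\mu^2(\Sigma')\geq c\delta\Lambda^{-1}(\rho')^dr^d .
\end{equation}

Fix $(y,y^*)\in\Sigma'$. Since neither point is in $\cB(h')$, each of their $h'$-paths visits $B_\alpha$ at most once at times $0<|i|\leq T$. We establish three properties of these $h'$-paths.

\smallskip\noindent(1) \emph{Both points have a left and a right reading.} On a given side there are three disjoint time intervals $[i,i+n]\subset[-T,T]\setminus\{0\}$ with $i$ even. At most one of the corresponding segments has two points within $Kr$ of each other, and at most one visits $B_\alpha$. A remaining segment is also a segment of an $h$-path, and it provides a reading because (iii) fails.

\smallskip\noindent(2) \emph{For $z\in\{y,y^*\}$, one of the readings of $z$ is $\one_A(\tau z)$.} In the left case $z\notin U^-_\alpha$, so the left half of its $h'$-path is that of its $h$-path up to time $T$. In the right case $\theta z\notin U_\alpha^+$, so the right half is that of the $h$-path of $\theta z$. Now use that (ii) fails.

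\smallskip\noindent(3) \emph{The left half of $y$ and the right half of $y^*$ avoid $B(y,\rho)$ up to time $T$.} In the left case, the left half of $y$ avoids $B_\alpha$. Suppose the right half of $y^*$ visits $B_\alpha$, at time $i$. Then $i$ is also the first return time of the $h$-path of $x=\theta y^*$. As $x\notin V$, the time $i$ is odd and $\dist(x,x_i)>4\rho$. The step into an odd time ends with $(h')^{-1}=\theta^{-1}h^{-1}$. So the visit takes place at $\theta^{-1}x_i$, which is more than $2\rho$ from $y^*$, hence outside $B(y,\rho)$.

In the right case, the right half of $y^*$ avoids $B_\alpha$. Suppose the left half of $y$ visits $B_\alpha$, at time $-i$. As $y\notin V$, the time is odd, so the last step is given by $S$. The visit therefore takes place at the same point for $h'$ as for $h$, and this point is more than $4\rho$ from $y$.

\smallskip\noindent\emph{The second shift.} Suppose that neither $y$ nor $y^*$ lies in $X(h',A)$. By (1) and (2), all readings of $y$ equal $\one_A(\tau y)$, and all readings of $y^*$ equal the other value. Let $\beta$ be the site of scale $\rho$ nearest to $y$, and write $h'_\beta=h'\theta'$. If $\theta'y=y^*$, then by (3) and the gluing rule, the $h'_\beta$-path of $y$ joins the left half of $y$ to the right half of $y^*$ up to time $T$. Hence $y\in X(h'_\beta,A)$. By Lemma~\ref{shift}(b), the density of $\theta'y$ is at least $c(\rho')^{-d}$ within distance $2\rho'$ of $y$. Consequently
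\[
\mu^2(\Sigma')\leq C(\rho')^d\Big(\mu(X(h',A))+\sum_\beta\EE\big[\mu(X(h'_\beta,A))\mid h,h'\big]\Big).
\]
With \eqref{pairs}, this gives $\EE[\mu(X(\tilde h,A))\mid h]\geq c\delta\Lambda^{-d-1}r^d\geq2\kappa r^d$.
\end{proof}

\subsection{End of the proof}
The maps $\tilde h$ and $h$ agree outside $B_\alpha$, so $A$ satisfies (B1) for $\tilde h$. If $\alpha$ is favorable, Lemma~\ref{make} and \eqref{flux} show that (B2) holds for $\tilde h$ with conditional probability at least $c\kappa/T$. By Lemma~\ref{shift}(a),
\[
\PP(\alpha\text{ is a bridge})\geq c\,\kappa T^{-1}\,\PP(\alpha\text{ is favorable}).
\]
Summing over $\alpha$ and using Lemma~\ref{fav}, the expected number of bridges is at least $cT^{-1}\kappa r^{1-d}$. Since $LT/\Lambda\to0$, this contradicts Lemma~\ref{upper} for large $m$. \qed

\section{Proof of Proposition~\ref{P2}}\label{lyap}

The random construction is no longer needed, and the letters $g,n,N$ are given new meanings. Put $\chi=\frac12(\lambda_p-\lambda_{p+1})$.

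\subsection{The local perturbation}
We quote the following result, in which reversibility plays no part. It is the ergodic case of \cite[Proposition 4.2]{BV1}, with the definition of realizable sequence written out, and of its symplectic counterpart in \cite[Section 6]{Bo2}. Those statements apply to points with $\lambda_p>\lambda_{p+1}$ whose orbit carries no dominated splitting of index $p$. Here these points have full measure, because almost every orbit is dense and domination passes to closures.

\begin{lemma}[Bochi--Viana, Bochi]\label{BV}
Let $f$ be an ergodic conservative $C^1$ diffeomorphism and $1\leq p\leq d/2$. Assume that $\lambda_p>\lambda_{p+1}$ and that $f$ has no dominated splitting of index $p$ on $M$. Let $\epsilon>0$ and let $\mathcal V$ be a $C^1$ neighborhood of $f$. Then there is a measurable $N:M\to\mathbb N$ with the following property. For almost every $x$, every $n\geq N(x)$ and every sufficiently small closed ball $U$ centered at $x$, there is a conservative $g\in\mathcal V$ such that
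\begin{enumerate}
\item[(a)] $g=f$ outside the disjoint union $\bigcup_{j=0}^{n-1}f^j(U)$;
\item[(b)] $\frac1n\log\|\wedge^pDg^n\|\leq\sL_p(f)-\chi+\epsilon$ on a subset of $U$ of measure at least $(1-\epsilon)\mu(U)$.
\end{enumerate}
\end{lemma}

\subsection{A tower disjoint from its mirror image}

\begin{lemma}\label{tower}
Let $f\in\sD$ be ergodic, $n\geq1$ and $\mu(Y)>1-\epsilon$. There is a measurable $B\subset Y$ such that the $2(n+1)$ sets $f^jB$ and $Rf^jB$, $0\leq j\leq n$, are pairwise disjoint and have total measure greater than $1-4\epsilon$.
\end{lemma}

\begin{proof}
We ignore null sets. Take an $R$-invariant set $E$ with $0<\mu(E)<\epsilon/(n+1)$, and let $t(x)$ be the first return time to $E$. By ergodicity, the columns $\{fx,\dots,f^{t(x)-1}x\}$, $x\in E$, partition $M\setminus E$. The map $x^*=Rf^{t(x)}x$ is an involution of $E$, and $R$ sends the column of $x$ onto that of $x^*$.

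Each $Rf^k$ is conjugate to $R$ or to $S=Rf$. Neither is the identity, since $R\neq\Id$ and $f$ is ergodic. So $x^*\neq x$ almost everywhere, by Lemma~\ref{slab}. Select measurably one column from each pair.

Going up each selected column, mark a block of $n+1$ consecutive points whenever an unmarked point of $Y$ is reached and the block fits. Let $B$ be the set of initial points of the blocks. An unmarked point of a selected column is outside $Y$ or among the last $n$ points of the column. So the blocks and their mirror images miss a set of measure at most $2\epsilon+(2n+1)\mu(E)<4\epsilon$.
\end{proof}

\subsection{The global perturbation}
Fix $\epsilon>0$. Below, $C$ depends only on $f$ and $R$. Choose $k$ so that $F=\frac1k\log\|\wedge^pDf^k\|$ satisfies $\int F<\sL_p(f)+\epsilon$. By ergodicity, choose $l$ so that $\|\frac1l\sum_{j<l}F\circ f^j-\int F\|_1<\epsilon$.

Let $\mathcal V$ be a small neighborhood of $f$, and let $N$ be given by Lemma~\ref{BV}. Take $n>(k+l)/\epsilon$ so large that the set $Y$ of points where that lemma applies with this $n$ has measure greater than $1-\epsilon$. Let $B$ be given by Lemma~\ref{tower}.

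Every compact subset of $B$ has an open neighborhood with the same disjointness property as $B$. By Vitali's covering theorem there are finitely many disjoint closed balls $U_i$, each as in Lemma~\ref{BV}, whose union $U$ has that property and satisfies $n\mu(U)\geq\frac12-C\epsilon$. Let $g_i\in\mathcal V$ be the corresponding perturbations. Put
\[
\cT_i=\bigcup_{j=0}^{n-1}f^j(U_i),\qquad\cT=\bigcup_i\cT_i,\qquad\cT'=S(\cT)=\bigcup_{j=1}^nRf^j(U).
\]
Then $\cT'$ is disjoint from $\cT$, and it is a tower of height $n$ with base $U'=Rf^n(U)$. Define
\[
g=g_i\ \text{ on }\cT_i,\qquad g=Rg_i^{-1}R\ \text{ on }S(\cT_i),\qquad g=f\ \text{ elsewhere}.
\]

The map $g_i$ equals $f$ outside $\cT_i$, and $Rg_i^{-1}R$ equals $f$ outside $S(\cT_i)$. These compact sets are pairwise disjoint. So $g$ is a conservative $C^1$ diffeomorphism, and it sends each floor of the two towers onto its image under $f$. The map $Rg$ equals $Rg_i$ on $\cT_i$, its inverse on $S(\cT_i)$, and $S$ elsewhere. Thus it is an involution, and $g\in\sD$.

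At each point, the $1$-jet of $g$ is that of a map in $\mathcal V$ or in $R\mathcal V^{-1}R$. Hence, by the choice of $\mathcal V$, we can make $g$ as close to $f$ as we wish, independently of $n$. In particular we may assume that $\frac1k\log\|\wedge^pDg^k\|\leq F+\epsilon$.

\subsection{Estimation of $\sL_p(g)$}
Every $g$-orbit decomposes into complete passages through the two towers and single steps outside them. Submultiplicativity and Birkhoff's theorem give
\[
\sL_p(g)\leq\int_U\log\|\wedge^pDg^n\|\,d\mu+\int_{U'}\log\|\wedge^pDg^n\|\,d\mu+C\epsilon .
\]
By Lemma~\ref{BV}(b), the first integral is at most $\frac12(\sL_p(f)-\chi)+C\epsilon$.

On the mirror tower the perturbation lowers $\wedge^{d-p}$ rather than $\wedge^p$, so there we only show that nothing is lost. Splitting a passage into blocks of length $k$, and averaging over the $k$ possible offsets, we get
\[
\log\|\wedge^pDg^n_y\|\leq\sum_{j=0}^{n-1}(F+\epsilon)(g^jy)+Ck .
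\]
So the second integral is at most $\int_{\cT'}F\,d\mu+C\epsilon$. Since $\mu(\cT'\triangle f^j\cT')\leq2j/n$, the choice of $l$ gives
\[
\int_{\cT'}F\,d\mu\leq\mu(\cT')\int F\,d\mu+C\epsilon\leq\tfrac12\sL_p(f)+C\epsilon .
\]
Altogether $\sL_p(g)\leq\sL_p(f)-\chi/2+C\epsilon$. As $\epsilon$ is arbitrary, Proposition~\ref{P2} follows. \qed

\end{document}
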